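\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\wijs}{\tau_{W(\rho)}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}

\swapnumbers
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{ex}[lemma]{Example}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ques}[lemma]{Question}

\title{Normal Wijsman hyperspaces are metrizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pair{X,\rho}$ be a metric space and let $CL(X)$ be the space of its non-empty closed subsets with the Wijsman topology. Di Maio and Meccariello asked in 1998 whether $CL(X)$ can be normal only when $X$ is separable. We prove in ZFC that the answer is yes, with no restriction on $X$ or on its weight. We also prove that $X$ is separable whenever $CL(X)$ is meta-Lindel\"of. Finally, we answer a question of Cao and Junnila with a complete metric space whose Wijsman hyperspace is not normal but contains no closed copy of $\omega_1$.
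\end{abstract}

\maketitle

\section{Introduction}

The Wijsman topology $\wijs$ on the set $CL(X)$ of non-empty closed subsets of a metric space $\pair{X,\rho}$ is the topology of pointwise convergence of distance functions. It is always Tychonoff, and by a theorem of Lechicki and Levi it is metrizable exactly when $X$ is separable (\cite{lechicki-levi}, see also \cite[Theorem 2.1.5]{beer}).

For the Vietoris topology, the work of Ivanova, Keesling and Veli\v cko (\cite{ivanova}, \cite{keesling}, \cite{velicko}) shows that the hyperspace is normal only if the base space is compact. The corresponding problem for the Wijsman topology was posed by Di Maio and Meccariello.

\begin{ques}\cite{dimaio-meccariello}\label{question}
Does normality of $\pair{CL(X),\wijs}$ imply that $X$ is separable?
\end{ques}

An affirmative answer is known for normed spaces (Hol\'a and Novotn\'y \cite{hola-novotny}) and for spaces whose proper closed balls are totally bounded (\cite{hola-novotny}, \cite{hola}). Cao's survey \cite{cao} describes the history of the problem. As far as we know, the strongest partial answers are the following three.

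\begin{thm}(Chaber and Pol \cite{chaber-pol})\label{CP}
If the points of $X$ without a compact neighborhood form a non-separable subspace, then $\pair{CL(X),\wijs}$ contains a closed copy of $\omega^{\omega_1}$, so it is not normal.
\end{thm}

\begin{thm}(Cao and Junnila \cite{cao-junnila})\label{CJ}
If $X$ is not separable, then the subspace $CL(X)\setminus\{X\}$ of $\pair{CL(X),\wijs}$ contains a relatively closed copy of $\omega_1\times(\omega_1+1)$, so this subspace is neither normal nor meta-Lindel\"of.
\end{thm}

\begin{thm}(Hern\'andez-Guti\'errez and Szeptycki \cite{HS})\label{HS}
If $X$ is locally separable and its weight is regular and uncountable, then $\pair{CL(X),\wijs}$ is not normal.
\end{thm}

These theorems leave open the case of a singular weight, even for uniformly discrete spaces (\cite[Question 3.11]{HS}, \cite[Question 2.5]{cao}). They also leave open the case of spaces that fail to be locally separable on a small set, such as a hedgehog with an arbitrary compatible metric. Our main result answers Question \ref{question} in full.

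\begin{thm}\label{main}
If $\pair{X,\rho}$ is a non-separable metric space, then $\pair{CL(X),\wijs}$ is not normal. In fact, there is a uniformly discrete set $Y\subset X$ of cardinality $\omega_1$ whose non-empty subsets form a closed non-normal subspace of $\pair{CL(X),\wijs}$.
\end{thm}

Not every uniformly discrete set of cardinality $\omega_1$ can serve as $Y$ (Example \ref{sum}). The proof starts with an arbitrary such set and may have to replace it with a second one, made of points from which distances to the first are measured. The weight of $X$ plays no role.

Several ingredients come from earlier work. Decreasing chains of closed sets are used as in \cite{HS}, and so are finite sets as witnesses that two open sets meet. The two closed sets in Proposition \ref{notnormal} are modeled on those in Stone's proof that $\omega^{\omega_1}$ is not normal (\cite{stone}). That proposition ends with a counting argument in a separable subspace, of the kind familiar from the Vietoris hyperspace of $\omega$ (\cite{ivanova}, \cite{keesling}).

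In Section \ref{covering} we prove that a meta-Lindel\"of Wijsman hyperspace is also metrizable. In Section \ref{copies} we answer negatively a question of Cao and Junnila, who asked whether every non-normal Wijsman hyperspace contains a closed copy of $\omega_1\times(\omega_1+1)$.

\section{Preliminaries}

Our topological terminology follows \cite{eng}. Throughout, $\pair{X,\rho}$ is a metric space and $O(x,r)=\{y\in X:\rho(x,y)<r\}$ is the open ball with center $x$ and radius $r$. We write $\rho(x,A)=\inf\{\rho(x,a):a\in A\}$, with $\rho(x,\emptyset)=\infty$. The set $CL(X)$ always carries the topology $\wijs$, in which the sets
$$
\N(A,P,\epsilon)=\{B\in CL(X):|\rho(x,A)-\rho(x,B)|<\epsilon\text{ for all }x\in P\},
$$
with $P\subset X$ finite and $\epsilon>0$, form a base at $A$.

A space is \emph{meta-Lindel\"of} if each of its open covers has a point-countable open refinement. This property and normality both pass to closed subspaces. A separable meta-Lindel\"of space is Lindel\"of, because a point-countable family of non-empty open sets in a separable space is countable. We will also use Jones's Lemma: a separable normal space has no closed discrete subset of cardinality $\cont$ (\cite[Corollary 2.1.10]{eng}).

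A set $Y\subset X$ is \emph{uniformly discrete} if the distances between its distinct points have a positive lower bound. Every non-separable metric space has a uniformly discrete subset of cardinality $\omega_1$. All subsets of a uniformly discrete set $Y$ are closed in $X$, so we may consider the subspace
$$
\HH(Y)=\{A:\emptyset\neq A\subset Y\}
$$
of $CL(X)$. Its topology is generated by the distances from all points of $X$, so it may be much finer than the Wijsman topology of $Y$ itself. We write $2^Y$ for the power set of $Y$ with the compact product topology, and $[s,A]=\{B:s\subset B\subset A\}$.

The next lemma collects some elementary facts; part (c) is essentially \cite[Lemma 3.5]{cao-junnila}.

\begin{lemma}\label{basic}
Let $Y\subset X$ be non-empty and uniformly discrete.
\begin{itemize}
\item[(a)] $\HH(Y)$ is closed in $CL(X)$.
\item[(b)] For each $y\in Y$ the set $\{A\in\HH(Y):y\in A\}$ is clopen in $\HH(Y)$. Hence the inclusion of $\HH(Y)$ in $2^Y$ is continuous.
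\item[(c)] If $\U$ is open in $\HH(Y)$ and $A\in\U$, then $[s,A]\subset\U$ for some non-empty finite $s\subset A$.
\item[(d)] If $T\subset Y$ and $Y\setminus T$ is countable, then $\{A\in\HH(Y):T\subset A\}$ is closed and separable. In particular, $\HH(Y)$ is separable if $Y$ is countable.
\end{itemize}
\end{lemma}
\begin{proof}
If $A\in CL(X)$ and $a\in A\setminus Y$, then $\{B:\rho(a,B)<\rho(a,Y)\}$ is a neighborhood of $A$ that misses $\HH(Y)$. This proves (a). For (b), note that $\rho(y,A)$ is $0$ if $y\in A$, and is at least $\rho(y,Y\setminus\{y\})>0$ for all other $A\in\HH(Y)$.

For (c), let $\N(A,P,\epsilon)\cap\HH(Y)\subset\U$ with $P\neq\emptyset$. For each $x\in P$ choose $a_x\in A$ with $\rho(x,a_x)<\rho(x,A)+\epsilon$, and let $s=\{a_x:x\in P\}$. The set in (d) is closed by (b). By (c), its members of the form $T\cup s$ with $s$ finite are dense in it, and there are only countably many of them.
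\end{proof}

The following two lemmas turn statements about open sets of $\HH(Y)$ into inequalities between distances.

\begin{lemma}\label{detect}
Let $Y$ be uniformly discrete, let $\U$ and $\V$ be disjoint open subsets of $\HH(Y)$, and let $B\in\V$. There are a finite set $P\subset X$ and $\epsilon>0$ with the following property: whenever $s$ is finite, $B\cup s\subset A\subset Y$ and $[s,A]\subset\U$, there are $x\in P$ and $y\in s$ such that $\rho(x,y)\leq\rho(x,B)-\epsilon$.
\end{lemma}
\begin{proof}
Choose $P$ and $\epsilon$ with $\N(B,P,\epsilon)\cap\HH(Y)\subset\V$. Given $s$ and $A$, the set $B\cup s$ belongs to $\U$, so it is not in $\N(B,P,\epsilon)$. Since it contains $B$, some $x\in P$ satisfies $\rho(x,B\cup s)\leq\rho(x,B)-\epsilon$. This distance is then attained at a point of $s$.
\end{proof}

\begin{lemma}\label{detect2}
Let $A_0\supset A_1\supset\dots\supset A$ be members of $CL(X)$, and suppose that some neighborhood of $A$ contains no $A_n$. Then there are $x\in X$ and $t<\rho(x,A)$ such that $O(x,t)$ meets every $A_n$.
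\end{lemma}
\begin{proof}
Suppose that $\N(A,P,\epsilon)$ contains no $A_n$. As $P$ is finite, some $x\in P$ satisfies $\rho(x,A_n)\leq\rho(x,A)-\epsilon$ for infinitely many $n$, and hence for all $n$. Let $t=\rho(x,A)-\epsilon/2$.
\end{proof}

\section{Normality of hyperspaces}\label{normality}

We say that a point $x\in X$ \emph{distinguishes} a non-empty set $I\subset X$ from a set $E\subset X$ if
$$
\sup\{\rho(x,y):y\in I\}<\rho(x,E).
$$
A \emph{system of columns} is a family $\{I_\xi:\xi<\omega_1\}$ of countably infinite subsets of $X$ such that the union of the family is uniformly discrete and each $I_\xi$ is distinguished from $\bigcup_{\eta\neq\xi}I_\eta$ by some point of $X$. Note that the columns are pairwise disjoint.

The proof of Theorem \ref{main} has two halves. We first show that a system of columns prevents normality, and then that normality produces a system of columns.

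\begin{propo}\label{notnormal}
If $Y$ is the union of a system of columns, then $\HH(Y)$ is not normal.
\end{propo}
\begin{proof}
If $I$ is a column and $x$ distinguishes it from $Y\setminus I$, choose $t$ strictly between $\sup_{y\in I}\rho(x,y)$ and $\rho(x,Y\setminus I)$. Then $\rho(x,A)<t$ for those $A\in\HH(Y)$ that meet $I$, and $\rho(x,A)>t$ for the rest. Therefore:

\medskip
\noindent$(\ast)$ For each column $I$, the set $\{A\in\HH(Y):A\cap I\neq\emptyset\}$ is clopen in $\HH(Y)$.
\medskip

Index the columns as $I(\alpha,i)$, where $\alpha<\omega_1$ and $i\in\{0,1\}$, and enumerate each of them without repetitions as $I(\alpha,i)=\{y(\alpha,i,n):n<\omega\}$. Put
$$
Y_\alpha=I(\alpha,0)\cup I(\alpha,1),\qquad D(\alpha,i,n)=\{y(\alpha,i,n)\}\cup I(\alpha,1-i).
$$
We will use these sets through the relations
\begin{equation}\label{cross}
Y_\alpha\setminus D(\alpha,i,n)\subset I(\alpha,i)\subset D(\alpha,1-i,n).
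\end{equation}

Let $\mathcal P$ consist of those $A\in\HH(Y)$ such that, for every $\alpha<\omega_1$, the trace $A\cap Y_\alpha$ is $\emptyset$, $Y_\alpha$ or one of the sets $D(\alpha,i,n)$. Together with $I(\alpha,0)$ and $I(\alpha,1)$, the permitted traces form a compact subset of $2^{Y_\alpha}$, because $D(\alpha,i,n)$ converges there to $I(\alpha,1-i)$ as $n\to\infty$. The two additional sets are the only members of this compact set that meet exactly one of the two columns. So $\mathcal P$ is closed in $\HH(Y)$, by $(\ast)$ and Lemma \ref{basic}(b).

Say that $A\in\mathcal P$ has \emph{label $n$ at $\alpha$} if $A\cap Y_\alpha=D(\alpha,i,n)$ for some $i$. For $A\in\mathcal P$ we have that
\begin{itemize}
\item $A\cap Y_\alpha=D(\alpha,i,n)$ if and only if $y(\alpha,i,n)\in A$ and $y(\alpha,i,n+1)\notin A$;
\item $Y_\alpha\subset A$ if and only if $A$ contains the four points $y(\alpha,i,n)$ with $i,n\in\{0,1\}$.
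\end{itemize}
Each of these conditions thus defines a clopen subset of $\mathcal P$. It follows that the set $\mathcal Q$ of all $A\in\mathcal P$ in which no label occurs at two different ordinals is closed. Using $(\ast)$ again, we see that
\begin{align*}
\A&=\{A\in\mathcal Q:A\cap Y_\alpha\neq\emptyset\text{ for all }\alpha<\omega_1\},\\
\B&=\{A\in\mathcal Q:Y_\alpha\not\subset A\text{ for all }\alpha<\omega_1\}
\end{align*}
are closed in $\HH(Y)$. They are disjoint, since a member of $\mathcal Q$ has labels at only countably many ordinals.

Suppose that $\HH(Y)$ is normal, and choose disjoint open sets $\U\supset\A$ and $\V\supset\B$. We will use them to find a closed discrete set of cardinality $\cont$ in a closed separable subspace.

We construct integers $0=k_0<k_1<\dots$ and distinct countable ordinals $\alpha_0,\alpha_1,\dots$ by recursion. Assume that $k_0,\dots,k_m$ and $\{\alpha_n:n<k_m\}$ have been chosen. For each binary sequence $\sigma\in2^m$ let
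$$
A_\sigma=\bigcup_{j<m}\ \bigcup_{k_j\leq n<k_{j+1}}D(\alpha_n,\sigma(j),n)\ \cup\ \Bigl(Y\setminus\bigcup_{n<k_m}Y_{\alpha_n}\Bigr).
$$
Then $A_\sigma\in\A$, so Lemma \ref{basic}(c) gives a finite set $s_\sigma\subset A_\sigma$ with $[s_\sigma,A_\sigma]\subset\U$. Choose $k_{m+1}>k_m$ and new ordinals $\alpha_n$, for $k_m\leq n<k_{m+1}$, so that
\begin{equation}\label{support}
s_\sigma\subset\bigcup_{n<k_{m+1}}Y_{\alpha_n}\qquad\text{for all }\sigma\in2^m.
\end{equation}
This completes the recursion. Let $Z=\bigcup_{n<\omega}Y_{\alpha_n}$, and for each $g\in2^\omega$ let
$$
B_g=\bigcup_{j<\omega}\ \bigcup_{k_j\leq n<k_{j+1}}D(\alpha_n,g(j),n).
$$
Then $B_g\in\B\cap\HH(Z)$. The map $g\mapsto B_g$ is a continuous injection of $2^\omega$ into $2^Z$. Hence $\E=\{B_g:g\in2^\omega\}$ has cardinality $\cont$ and, by Lemma \ref{basic}(b), is closed in $\HH(Z)$.

To see that $\E$ is discrete, fix $g\in2^\omega$ and take $P$ and $\epsilon$ from Lemma \ref{detect} for $B=B_g$. Let $h\neq g$, pick $m$ with $h(m)\neq g(m)$, and let $\sigma=g\restriction m$. Since $B_g\subset A_\sigma$, there are $x\in P$ and $y\in s_\sigma$ such that
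$$
\rho(x,y)\leq\rho(x,B_g)-\epsilon.
$$
In particular, $y\in A_\sigma\setminus B_g$. The sets $A_\sigma$ and $B_g$ have the same trace on $Y_{\alpha_n}$ when $n<k_m$, so by \eqref{support} we have $y\in Y_{\alpha_n}$ for some $n$ with $k_m\leq n<k_{m+1}$. Now \eqref{cross} gives
$$
y\in Y_{\alpha_n}\setminus D(\alpha_n,g(m),n)\subset D(\alpha_n,h(m),n)\subset B_h.
$$
Therefore $\rho(x,B_h)\leq\rho(x,B_g)-\epsilon$, and $B_h\notin\N(B_g,P,\epsilon)$. So $B_g$ is isolated in $\E$.

By Lemma \ref{basic}, $\HH(Z)$ is a closed separable subspace of $\HH(Y)$. It is then normal, and the existence of $\E$ contradicts Jones's Lemma.
\end{proof}

We now turn to the construction of columns, beginning with a single one. The meta-Lindel\"of case is included for use in Section \ref{covering}.

\begin{lemma}\label{onecolumn}
Let $Y$ be a uniformly discrete set of cardinality $\omega_1$ such that $\HH(Y)$ is normal or meta-Lindel\"of. Let $C$ and $Z$ be disjoint subsets of $Y$ and let $Z'\subset Z$. Assume that
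\begin{itemize}
\item[(i)] $Z\setminus Z'$ is uncountable, and
\item[(ii)] some open ball misses $C$ and contains uncountably many points of $Z'$.
\end{itemize}
Then there are a countable set $N\subset Z$, an infinite set $I\subset N$ and a point $x\in X$ that distinguishes $I$ from $C\cup(Z'\setminus N)$.
\end{lemma}
\begin{proof}
Enumerate $Z=\{z_\beta:\beta<\omega_1\}$ without repetitions. For $\alpha\leq\omega_1$ put
$$
Z_\alpha=\{z_\beta:\alpha\leq\beta<\omega_1\},\qquad A_\alpha=C\cup Z_\alpha,\qquad B_\alpha=C\cup(Z'\cap Z_\alpha).
$$
The maps $\alpha\mapsto A_\alpha$ and $\alpha\mapsto B_\alpha$ are continuous from $\omega_1+1$ to $2^Y$, so their ranges are compact. By (ii) there are $p\in X$ and a real number $r<\rho(p,C)$ such that $\rho(p,z)\leq r$ for uncountably many $z\in Z'$. Thus $\rho(p,A_\alpha)\leq\rho(p,B_\alpha)\leq r$ for all $\alpha<\omega_1$, while $A_{\omega_1}=B_{\omega_1}=C$. So the sets
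$$
\A=\{A_\alpha:\alpha<\omega_1\},\qquad\B=\{B_\alpha:\alpha<\omega_1\}
$$
are the intersections of the two ranges with $\{A\in\HH(Y):\rho(p,A)\leq r\}$, and they are closed in $\HH(Y)$ by Lemma \ref{basic}(b). They are disjoint by (i).

It is enough to find $\delta<\omega_1$, an infinite set $I\subset Z\setminus Z_\delta$ and a point that distinguishes $I$ from $B_\delta$; then we may take $N=Z\setminus Z_\delta$.

\medskip
\noindent{\it Case 1. $\HH(Y)$ is normal.}
\medskip

Choose disjoint open sets $\U\supset\A$ and $\V\supset\B$, and for $\alpha<\omega_1$ choose a finite set $s_\alpha\subset A_\alpha$ with $[s_\alpha,A_\alpha]\subset\U$. Take countable ordinals $\alpha_0<\alpha_1<\dots$ such that $s_{\alpha_n}\cap Z_{\alpha_{n+1}}=\emptyset$ for all $n$, and let $\delta$ be their supremum. Let $P$ and $\epsilon$ be given by Lemma \ref{detect} for $B=B_\delta$. Since $B_\delta\subset A_{\alpha_n}$, there are $x_n\in P$ and $y_n\in s_{\alpha_n}$ with $\rho(x_n,y_n)\leq\rho(x_n,B_\delta)-\epsilon$. Then $y_n\notin C$, so $y_n\in Z_{\alpha_n}\setminus Z_{\alpha_{n+1}}$. Hence the $y_n$ are distinct points of $Z\setminus Z_\delta$. Choose $x\in P$ such that $I=\{y_n:x_n=x\}$ is infinite. This point distinguishes $I$ from $B_\delta$.

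\medskip
\noindent{\it Case 2. $\HH(Y)$ is meta-Lindel\"of.}
\medskip

The set $\HH(Y)\setminus\A$ and the sets $\{A\in\HH(Y):z_\beta\in A\}$, for $\beta<\omega_1$, form an open cover, each member of which contains $A_\alpha$ for only countably many $\alpha$. Take a point-countable open refinement. We can then find countable ordinals $\alpha_0<\alpha_1<\dots$ such that no member of the refinement contains both $A_{\alpha_n}$ and some $A_\beta$ with $\alpha_{n+1}\leq\beta<\omega_1$. If $\delta$ is their supremum, then $A_\delta$ has a neighborhood that contains no $A_{\alpha_n}$. By Lemma \ref{detect2}, there are $x\in X$ and $t<\rho(x,A_\delta)$ such that $O(x,t)$ meets every $A_{\alpha_n}$. This ball misses $C\cup Z_\delta$. So $I=O(x,t)\cap Z$ is a subset of $Z\setminus Z_\delta$ that meets every $Z_{\alpha_n}$, and hence is infinite. The point $x$ distinguishes $I$ from $A_\delta$, and therefore from $B_\delta$.
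\end{proof}

Repeated use of Lemma \ref{onecolumn} yields sets that are distinguished from all later ones. To distinguish them from the earlier ones as well, we need an additional hypothesis.

\begin{lemma}\label{iteration}
Let $Y$ be a uniformly discrete set of cardinality $\omega_1$ such that $\HH(Y)$ is normal or meta-Lindel\"of.
\begin{itemize}
\item[(a)] There are countably infinite sets $I_\xi\subset Y$ and points $x_\xi\in X$, for $\xi<\omega_1$, such that $x_\xi$ distinguishes $I_\xi$ from $\bigcup_{\eta>\xi}I_\eta$.
\item[(b)] Assume also that each countable subset of $Y$ is disjoint from some open ball that contains uncountably many points of $Y$. Then there is a system of columns contained in $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
We first fix a non-empty family $\mathcal R$ of at most $\omega_1$ open balls, each containing uncountably many points of $Y$. For (a), one sufficiently large ball will do. For (b), we well-order $Y$ in type $\omega_1$ and choose one ball missing each proper initial segment, so that every countable subset of $Y$ misses a member of $\mathcal R$.

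There is a partition $\{Y_\xi:\xi<\omega_1\}$ of $Y$ such that $Y_\xi\cap R$ is uncountable for all $\xi<\omega_1$ and $R\in\mathcal R$. Indeed, list the pairs $\pair{\xi,R}$ in a sequence of length $\omega_1$ in which each pair occurs uncountably often. At each occurrence of $\pair{\xi,R}$ put a new point of $Y\cap R$ in $Y_\xi$, and at the end add all unused points to $Y_0$.

By recursion on $\xi<\omega_1$ we choose countable sets $I_\xi\subset N_\xi\subset Y$ and points $x_\xi$. At step $\xi$ let
$$
Z_\xi=\bigcup_{\eta\geq\xi}Y_\eta\setminus\bigcup_{\eta<\xi}N_\eta,\qquad Z'_\xi=Z_\xi\setminus Y_\xi.
$$
Let $C_\xi=\emptyset$ in case (a) and $C_\xi=\bigcup_{\eta<\xi}I_\eta$ in case (b). Then $C_\xi$ is disjoint from $Z_\xi$, and $Z_\xi\setminus Z'_\xi$ is uncountable. Some $R\in\mathcal R$ misses $C_\xi$, and $R\cap Z'_\xi$ contains all but countably many points of $R\cap Y_{\xi+1}$. So Lemma \ref{onecolumn} gives a countable set $N_\xi\subset Z_\xi$, an infinite set $I_\xi\subset N_\xi$ and a point $x_\xi$ that distinguishes $I_\xi$ from $C_\xi\cup(Z'_\xi\setminus N_\xi)$.

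If $\eta>\xi$, then $I_\eta\subset Z_\eta\subset Z'_\xi\setminus N_\xi$. This proves both (a) and (b).
\end{proof}

The hypothesis of (b) may fail for the set we start with. The next proof gets around this by using the symmetry of the metric: either the sets given by (a) can be thinned out to a system of columns, or the points $x_\xi$ form a set that satisfies the hypothesis of (b).

\begin{propo}\label{columns}
Let $X$ be non-separable. Suppose that for each uniformly discrete $Y\subset X$ of cardinality $\omega_1$, the space $\HH(Y)$ is normal or meta-Lindel\"of. Then $X$ contains a system of columns.
\end{propo}
\begin{proof}
Fix a uniformly discrete set $Y$ of cardinality $\omega_1$, and take $I_\xi$ and $x_\xi$ as in Lemma \ref{iteration}(a). After passing to an uncountable set of indices and enumerating it increasingly, we may assume that there are rational numbers $q<r$ such that for all $\xi<\omega_1$,
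\begin{equation}\label{gap}
\rho(x_\xi,y)\leq q\ \text{ if }y\in I_\xi,\qquad \rho(x_\xi,y)\geq r\ \text{ if }y\in\bigcup_{\eta>\xi}I_\eta.
\end{equation}
If $\xi<\eta$ and $y\in I_\eta$, then $\rho(x_\xi,x_\eta)\geq\rho(x_\xi,y)-\rho(x_\eta,y)\geq r-q$. So $Y'=\{x_\xi:\xi<\omega_1\}$ is uniformly discrete and has cardinality $\omega_1$. For $y\in Y$ let
$$
E(y)=\{\xi<\omega_1:\rho(x_\xi,y)<r\}.
$$

\medskip
\noindent{\it Case 1. For uncountably many $\eta$, there is $y\in I_\eta$ with $E(y)$ uncountable.}
\medskip

Given a countable set $C\subset Y'$, choose such $\eta$ and $y$ with $C\subset\{x_\xi:\xi<\eta\}$. By \eqref{gap} the ball $O(y,r)$ misses $C$, and it contains uncountably many points of $Y'$. Thus Lemma \ref{iteration}(b) applies to $Y'$ and gives a system of columns.

\medskip
\noindent{\it Case 2. There is $\gamma<\omega_1$ such that $E(y)$ is countable for all $y\in\bigcup_{\eta\geq\gamma}I_\eta$.}
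\medskip

Recursively choose a strictly increasing sequence $\pair{\eta_\nu:\nu<\omega_1}$ in $[\gamma,\omega_1)$ so that $\eta_\nu$ lies outside the countable set $\bigcup\{E(y):y\in I_{\eta_\mu},\ \mu<\nu\}$. If $y\in I_{\eta_\mu}$ and $\mu\neq\nu$, then $\rho(x_{\eta_\nu},y)\geq r$. This holds by the choice of $\eta_\nu$ when $\mu<\nu$, and by \eqref{gap} when $\mu>\nu$. Hence $\{I_{\eta_\nu}:\nu<\omega_1\}$ is a system of columns.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Suppose that $\HH(Y)$ is normal for every uniformly discrete $Y\subset X$ of cardinality $\omega_1$. By Proposition \ref{columns}, $X$ contains a system of columns. Its union is a uniformly discrete set of cardinality $\omega_1$, which contradicts Proposition \ref{notnormal}. So some such $\HH(Y)$ is not normal. It is closed in $CL(X)$ by Lemma \ref{basic}(a), so $CL(X)$ is not normal either.
\end{proof}

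Cao observed in \cite[Section 2]{cao} that Question \ref{question} would be solved by showing that $\HH(Y)$ is not normal when $Y$ is a uniformly discrete set of cardinality $\omega_1$. The following example shows that this can fail for a given $Y$, so the passage to a second set in Proposition \ref{columns} cannot be avoided.

\begin{ex}\label{sum}
There are a uniformly discrete metric space $X$ and a set $Y\subset X$ of cardinality $\omega_1$ such that $\HH(Y)$ is paracompact.
\end{ex}
\begin{proof}
Let $X$ consist of distinct points $x_\alpha$ and $y_\alpha$ for $\alpha<\omega_1$, and let $Y=\{y_\alpha:\alpha<\omega_1\}$. Set $\rho(x_\alpha,y_\beta)=1$ if $\beta<\alpha$, and let all other distances between distinct points be $2$. Let $\K_\alpha$ be the set of all $A\in\HH(Y)$ such that $\alpha=\min\{\beta:y_\beta\in A\}$. It is defined by the conditions $y_\alpha\in A$ and $\rho(x_\alpha,A)=2$, so it is clopen. Every function $\rho(x_\gamma,\cdot)$ is constant on $\K_\alpha$, and $\rho(y_\gamma,A)$ depends only on whether $y_\gamma\in A$. Hence $\K_\alpha$ has the topology it inherits from $2^Y$, and so it is compact. Thus $\HH(Y)$ is a topological sum of compact spaces.
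\end{proof}

\section{Covering properties}\label{covering}

Theorem \ref{main} already shows that a paracompact Wijsman hyperspace is metrizable. For weaker covering properties we need a counterpart of Proposition \ref{notnormal}, in which the Baire Category Theorem takes the place of Jones's Lemma.

\begin{propo}\label{notmeta}
If $Y$ is the union of a system of columns, then $\HH(Y)$ is not meta-Lindel\"of.
\end{propo}
\begin{proof}
We keep the sets $I(\alpha,i)$, $Y_\alpha$, $D(\alpha,i,n)$ and the closed set $\A$ from the proof of Proposition \ref{notnormal}. The \emph{support} of $A\in\A$ is the countable set $\{\alpha<\omega_1:Y_\alpha\not\subset A\}$. Let $\G_\alpha$ be the open set of all $A\in\HH(Y)$ that contain the four points $y(\alpha,i,n)$ with $i,n\in\{0,1\}$. A member of $\A$ belongs to $\G_\alpha$ exactly when $\alpha$ is not in its support. So the sets $\G_\alpha$ and $\HH(Y)\setminus\A$ cover $\HH(Y)$.

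Suppose that $\HH(Y)$ is meta-Lindel\"of, and let $\mathfrak V$ be a point-countable open refinement of this cover. For each $\V\in\mathfrak V$ that meets $\A$, choose $\alpha(\V)$ with $\V\subset\G_{\alpha(\V)}$. Each finite set is the support of only countably many members of $\A$. Hence, by closing off in $\omega$ steps, we obtain a countably infinite set $S\subset\omega_1$ with the following property.

\medskip
\noindent$(\ast\ast)$ If $\V\in\mathfrak V$ contains a member of $\A$ whose support is a finite subset of $S$, then $\alpha(\V)\in S$.
\medskip

Enumerate $S=\{\alpha_n:n<\omega\}$ without repetitions and let $T=\bigcup_{\alpha\notin S}Y_\alpha$. For $g\in2^\omega$ and $m<\omega$ define the following members of $\A$:
$$
A_g=T\cup\bigcup_{n<\omega}D(\alpha_n,g(n),n),\qquad A_{g,m}=A_g\cup\bigcup_{n\geq m}Y_{\alpha_n}.
$$
Fix $g$ and choose $\V\in\mathfrak V$ with $A_g\in\V$. The support of $A_g$ is $S$, so $\alpha(\V)\notin S$. By $(\ast\ast)$, $\V$ contains no $A_{g,m}$. Lemma \ref{detect2} then gives $x_g\in X$ and $t_g<\rho(x_g,A_g)$ such that $O(x_g,t_g)$ meets $A_{g,m}\setminus A_g$ for every $m$. By \eqref{cross}, the set
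$$
L_g=\{n<\omega:O(x_g,t_g)\cap I(\alpha_n,g(n))\neq\emptyset\}
$$
is infinite. Consider the open neighborhood $\W_g=\{A\in\HH(Y):\rho(x_g,A)>t_g\}$ of $A_g$. If $h(n)\neq g(n)$ for some $n\in L_g$, then $I(\alpha_n,g(n))\subset A_h$, and so $A_h\notin\W_g$. Therefore $\{h\in2^\omega:A_h\in\W_g\}$ is nowhere dense in $2^\omega$.

By Lemma \ref{basic}(d), the subspace $\{A\in\HH(Y):T\subset A\}$ is separable and meta-Lindel\"of, hence Lindel\"of. The set $\{A_g:g\in2^\omega\}$ is closed in this subspace, because it is compact in $2^Y$. So it is covered by countably many of the sets $\W_g$. This makes $2^\omega$ a countable union of nowhere dense sets, which is impossible.
\end{proof}

Combining Propositions \ref{notnormal}, \ref{columns} and \ref{notmeta}, we see that every non-separable metric space has a uniformly discrete subset $Y$ of cardinality $\omega_1$ such that $\HH(Y)$ is neither normal nor meta-Lindel\"of. Together with the Lechicki--Levi theorem, this gives the following.

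\begin{thm}\label{equivalences}
For a metric space $\pair{X,\rho}$, the following are equivalent.
\begin{itemize}
\item[(a)] $X$ is separable.
\item[(b)] $\pair{CL(X),\wijs}$ is metrizable.
\item[(c)] $\pair{CL(X),\wijs}$ is normal.
\item[(d)] $\pair{CL(X),\wijs}$ is paracompact.
\item[(e)] $\pair{CL(X),\wijs}$ is metacompact.
\item[(f)] $\pair{CL(X),\wijs}$ is meta-Lindel\"of.
\end{itemize}
\end{thm}

\section{Closed copies of ordinals}\label{copies}

Cao and Junnila asked whether a non-normal Wijsman hyperspace must contain a closed copy of $\omega_1\times(\omega_1+1)$ (\cite[Question 3.8]{cao-junnila}; see also \cite[Questions 2.8 and 2.9]{cao}). Hol\'a proved that it must if all proper closed balls are totally bounded (\cite{hola}). In the same direction, if $X$ is locally separable and has regular uncountable weight $\kappa$, then $CL(X)$ contains a closed copy of the ordinal $\kappa$ (\cite[Theorem 3.7]{HS}). We now show that a single non-isolated point is enough to rule out all such embeddings.

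\begin{thm}\label{nocopies}
Let $\kappa$ be an infinite cardinal with $\kappa^\omega=\kappa$. There is a complete metric space $\pair{X,\rho}$ of weight $\kappa$, with exactly one non-isolated point, such that
\begin{itemize}
\item[(a)] no regular uncountable cardinal with the order topology embeds as a closed subspace of $CL(X)$, and
\item[(b)] every closed separable metrizable subspace of $CL(X)$ is $\sigma$-compact.
\end{itemize}
\end{thm}
\begin{proof}
Let $X=\{p\}\cup\bigcup_{n<\omega}X_n$, where the $X_n$ are pairwise disjoint sets of cardinality $\kappa$ that do not contain $p$. Since $\kappa^\omega=\kappa$, for each $n$ we may list all countable subsets of $X_n$ as $\{S(y):y\in X_{n+1}\}$. Put $\|p\|=0$, and $\|x\|=2^{-n}$ for $x\in X_n$. If $y\in X_{n+1}$ and $x\in S(y)$, let
$$
\rho(x,y)=\rho(y,x)=\|x\|+\tfrac12\|y\|.
$$
For all other pairs of distinct points let $\rho(x,y)=\|x\|+\|y\|$, and let $\rho(x,x)=0$. Then for any two distinct points, taken in either order,
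\begin{equation}\label{bounds}
\|x\|+\tfrac12\|y\|\leq\rho(x,y)\leq\|x\|+\|y\|.
\end{equation}
For distinct $x,y,z$ we obtain $\rho(x,y)\leq\|x\|+\|y\|\leq\rho(x,z)+\rho(y,z)$, so $\rho$ is a metric. By \eqref{bounds}, $p$ is the only non-isolated point, each $X_n$ is uniformly discrete, and every Cauchy sequence is eventually constant or converges to $p$. So $X$ is complete and has weight $\kappa$.

The values of the function $\rho(p,\cdot)$ partition $CL(X)$ into the closed set $\K=\{A:p\in A\}$ and the clopen sets $\W_n=\{A:\rho(p,A)=2^{-n}\}$. For $A\in\K$, the number $\rho(x,A)$ is $0$ if $x\in A$ and is $\|x\|$ otherwise. Thus $\K$ is homeomorphic to $2^{X\setminus\{p\}}$.

Let $L_n=\bigcup_{m<n}X_m$. The members of $\W_n$ are the subsets of $L_n\cup X_n$ that meet $X_n$. If $A\in\W_n$, $x\notin A$, $y\in A\cap L_n$ and $z\in A\cap X_n$, then by \eqref{bounds},
$$
\rho(x,z)\leq\|x\|+2^{-n}\leq\|x\|+\tfrac12\|y\|\leq\rho(x,y).
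$$
So for $A\in\W_n$ and $x\in X$ we have $\rho(x,A)=\rho(x,A\cap X_n)$, unless $x\in A\cap L_n$, in which case $\rho(x,A)=0$. Also, $\rho(x,A\cap X_n)\geq\|x\|$ for $x\in L_n$. It follows that $A\mapsto\pair{A\cap L_n,A\cap X_n}$ is a homeomorphism of $\W_n$ onto $2^{L_n}\times\HH(X_n)$.

Finally, for $y\in X_{n+1}$ and $A\in\HH(X_n)$, the number $\rho(y,A)$ takes one of two values, according to whether or not $A$ meets $S(y)$. Hence:

\medskip
\noindent$(\dagger)$ For every countable $S\subset X_n$, the set $\{A\in\HH(X_n):A\cap S=\emptyset\}$ is clopen in $\HH(X_n)$.
\medskip

To prove (a), let $\lambda$ be a regular uncountable cardinal and let $f:\lambda\to CL(X)$ be continuous. We show that the net $\pair{f(\alpha):\alpha<\lambda}$ converges, which implies that $f$ is not a closed embedding. Recall that every continuous real-valued function on $\lambda$ is eventually constant. Applying this to $\rho(p,f(\alpha))$, we may assume that the range of $f$ lies in $\K$ or in one $\W_n$. The same fact shows that every continuous map from $\lambda$ to a Cantor cube converges as a net. So it only remains to consider a continuous map $f:\lambda\to\HH(X_n)$.

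Let $A\subset X_n$ be the limit of this net in $2^{X_n}$. We claim that $f(\alpha)\subset A$ for all sufficiently large $\alpha$. Otherwise we can choose ordinals $\alpha_0<\alpha_1<\dots$ below $\lambda$ and points $y_k\in f(\alpha_k)\setminus A$ such that $y_k\notin f(\beta)$ whenever $\alpha_{k+1}\leq\beta<\lambda$. Let $\delta=\sup_k\alpha_k$. Each $f(\alpha_k)$ meets $\{y_j:j<\omega\}$ but $f(\delta)$ does not. By $(\dagger)$, this contradicts the continuity of $f$ at $\delta$, and the claim follows. In particular $A\neq\emptyset$, and for each finite $s\subset A$ the net is eventually in $[s,A]$. By Lemma \ref{basic}(c), it converges to $A$ in $\HH(X_n)$.

To prove (b), let $\M\subset CL(X)$ be closed, separable and metrizable. Since $\M\cap\K$ is compact, it is enough to show that each $\M\cap\W_n$ is $\sigma$-compact. As $2^{L_n}$ is compact, this will follow if the projection $\M_n$ of $\M\cap\W_n$ to $\HH(X_n)$ is countable.

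The space $\M_n$ has a countable network, so it is hereditarily Lindel\"of. Let $A\in\M_n$. The set $\{B\in\M_n:B\not\subset A\}$ is the union of the open sets $\{B\in\M_n:y\in B\}$ with $y\in X_n\setminus A$, and hence of countably many of them. So there is a countable set $S\subset X_n$ such that
$$
\{B\in\M_n:B\subset A\}=\{B\in\M_n:B\cap S=\emptyset\},
$$
and by $(\dagger)$ this is a neighborhood of $A$ in $\M_n$. If $\mathcal F$ is a member of the network that contains $A$ and lies inside this neighborhood, then $A=\bigcup\mathcal F$. Thus $A$ is determined by $\mathcal F$, and $\M_n$ is countable.
\end{proof}

The space $\omega_1\times(\omega_1+1)$ has a closed copy of $\omega_1$, and $\omega^{\omega_1}$ has a closed copy of $\omega^\omega$, which is not $\sigma$-compact. Taking $\kappa=\cont$ and applying Theorem \ref{main}, we obtain the following.

\begin{coro}
There is a complete metric space of weight $\cont$ whose Wijsman hyperspace is not normal but contains no closed copy of $\omega_1\times(\omega_1+1)$ and no closed copy of $\omega^{\omega_1}$.
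\end{coro}

So Theorem \ref{main} cannot be proved by embedding either of the spaces that appear in Theorems \ref{CP} and \ref{CJ} as a closed set. The case $\kappa=\cont^+$ shows that local separability cannot be dropped from \cite[Theorem 3.7]{HS}. Under the Continuum Hypothesis we may take $\kappa=\omega_1$, which suggests a final question.

\begin{ques}
Is there, in ZFC, a metric space of weight $\omega_1$ whose Wijsman hyperspace contains no closed copy of $\omega_1$?
\end{ques}

\end{document}
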